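# Post-selection inference for arbitrary selection algorithms and dependent, non-Gaussian data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A changepoint that was found in the data cannot be tested as if its location had been fixed in advance. Post-selection inference corrects for this by conditioning on the detection. Existing finite-sample methods rely on removing all nuisance parameters, and usually also on describing the data sets that lead to the detection. This paper gives a method that needs neither. We perturb the data repeatedly, rerun the algorithm until it repeats its selection, and compare the likelihoods of the first and last data sets. The resulting $p$-values are valid in finite samples for every algorithm and every model with positive densities. For a change in variance in Markov noise of unknown form, the worst-case probability of detecting a change but failing to confirm it has the optimal order, in both the size of the change and the number of reruns. In regular parametric models we also obtain confidence sets, and a test that asymptotically matches the best unbiased test that knows the selection event.

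## 1 Introduction

Methods for detecting changepoints are well developed, and there is now a large literature on how far to trust their output. One approach gives guarantees that hold on average over all possible outputs, such as family-wise error control or confidence sets for the locations (Frick et al., 2014; Jang and Walther, 2024; Hore and Ramdas, 2026). Another attaches to each detected change a $p$-value that is valid conditional on its detection. This is post-selection inference (Fithian et al., 2014; Lee et al., 2016), which Hyun et al. (2021) and Jewell et al. (2022) developed for changes in mean.

Carrington and Fearnhead (2024) extended this approach to changes in variance, for independent Gaussian data with known mean. For CUSUM-based detectors they compute the selection event exactly. For likelihood-based detectors they approximate it by rerunning the detector on perturbed data. They leave open how to allow for a changing mean or autocorrelation, and how to use reruns efficiently when the selection event cannot be written down.

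Both difficulties arise throughout post-selection inference. The finite-sample optimality theory of Fithian et al. (2014) is for exponential families. Guarantees for more general data are mostly asymptotic, and often require randomised selection (Tian and Taylor, 2018; Tibshirani et al., 2018; Dharamshi et al., 2026). Katsuoka et al. (2026) automate the calculation of the selection event for Gaussian data and a large class of algorithms. For black-box algorithms, Liu et al. (2022) and Gunsilius et al. (2026) use reruns and prove asymptotic validity under smoothness or stability conditions on the selection. He and Liu (2026) sample from the conditional distribution once nuisance parameters have been removed. Given such a distribution, ranking the observed data among simulated data sets is valid in finite samples (Besag and Clifford, 1989; Harrison, 2012; see also Nakamura, 2026, and arXiv:2612.43409).

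In this paper we treat the two difficulties together, without splitting the data or randomising the selection. We prove the following.

- There is a test for a change in variance that is valid conditional on any selection event, when the noise is a Markov chain with unknown smooth transition density. Given $n$ observations on each side, a change of size $\delta$ and $N$ reruns, the probability that the change is detected but not confirmed is $O\{1/(|\delta|\sqrt n)+1/N\}$, whatever the detector (Theorem 1).
- Neither term can be improved, even for independent Gaussian data (Theorem 2).
- In smooth parametric models the same method gives conditionally valid confidence sets that shrink at rate $n^{-1/2}$. This allows the mean and autocorrelation to change along with the variance (Theorem 3).
- A refinement stays valid in finite samples and attains the asymptotic power envelope, for arbitrary selection events of non-vanishing probability (Theorem 4).

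To our knowledge, no earlier method has finite-sample conditional validity together with a power guarantee in this generality.

Several ingredients are classical. First returns to a set were studied by Kakutani (1943) and Kac (1947). Likelihood ratios under an invertible map are used by Jarzynski (2002). Our statistics are those of Stein's identity and score matching (Hyvärinen, 2005), and we combine them as e-values (Vovk and Wang, 2021). The new step is to use a first return in place of the conditional distribution.

Section 2 sets up the problem and states the main results, and Section 3 constructs the $p$-values. Section 4 covers extensions, and Section 5 discusses limitations. Proofs are in the Supplementary Material.

## 2 Testing for a change in variance

Consider the model
$$X_t=\mu_t+\sigma_t\epsilon_t,\qquad t=1,\dots,T,\tag{1}$$
where $(\epsilon_t)$ is a Markov chain of order $r\ge0$ with positive initial and transition densities. To test for a change near a location $\tau$, take disjoint blocks $B_1,B_2$ of $n+2r$ consecutive times, one on each side of $\tau$. Let $I_b$ be the middle $n$ times of $B_b$.

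If $\mu_t$ and $\sigma_t$ are constant on each block, the density of $X=(X_1,\dots,X_T)$ has the form
$$q(x)=q_0(x)\prod_{b=1}^2\ \prod_{t:\{t-r,\dots,t\}\subset B_b}f_b(x_{t-r},\dots,x_t).\tag{2}$$
Here $f_b$ is the transition density of the data in block $b$. The factor $q_0$ does not involve the coordinates in $I_1\cup I_2$ and is otherwise arbitrary, so we assume nothing about changes elsewhere.

Fix a non-decreasing function $\Gamma$. Let $\mathcal F$ be the set of positive functions $f$ on $\mathbb R^{r+1}$ for which $\log f$ and its partial derivatives up to order $r+3$ are continuous and bounded in absolute value at $w$ by $\Gamma(|w|)$. Our null hypothesis is
$$H_0:\ f_1=f_2\in\mathcal F .$$
This hypothesis is nonparametric. For suitable $\Gamma$ it includes AR and ARCH models with Gaussian or Student innovations over compact parameter ranges, as well as smooth nonlinear autoregressions.

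For the alternative, fix $M$ and let $\mathcal A(\delta)$ be the set of laws (1) such that:

- $\mu_t=\mu$ on both blocks, with $|\mu|\le M$;
- $\sigma_t=1$ on $B_1$ and $\sigma_t=e^\delta$ on $B_2$;
- the noise is stationary with transition density in $\mathcal F$, and both $\mathbb E\epsilon_t^2$ and the sum of its strong mixing coefficients are at most $M$.

The noise need not have unit variance.

### 2.1 Post-selection inference

Let $\mathcal M(x)$ be the set of changes that the algorithm detects in data $x$. We carry out the test when $X$ lies in a selection event $S$, such as $\{x:\tau\in\mathcal M(x)\}$. We allow $S$ to be any Borel set. For a randomised algorithm we hold its seed fixed.

A *rerun* tells us whether one chosen data set belongs to $S$, and our methods learn about $S$ in no other way. We call a $p$-value *valid* if
$$P(p\le\alpha\mid X\in S)\le\alpha$$
for every $\alpha\in(0,1)$, every null law $P$ and every $S$ with $P(S)>0$.

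**Theorem 1.** *There are constants $C$ and $D$, depending only on $r,\Gamma,M$, such that for all $n\ge1$ and $N\ge2$ the $p$-value of Section 3 has the following properties.*

*(i) It is valid for $H_0$ and uses at most $DN$ reruns.*

*(ii) If $CN\log(e/\alpha)/\sqrt n\le|\delta|\le1$, then for every $Q\in\mathcal A(\delta)$ and every $S$,*
$$Q(X\in S,\ p>\alpha)\le C/N .$$

*(iii) If $|\delta|\le1$ and $Q\in\mathcal A(\delta)$, the expected number of reruns given $X\in S$ is at most $C/Q(S)$.*

The conditional power is therefore at least $1-C/\{NQ(S)\}$. Both power and cost depend on the probability of selection under the true law. The cost of rejection sampling depends on its probability under the null, which can be exponentially smaller.

The next result shows that the bound in (ii) is sharp.

**Theorem 2.** *Let a null law $P$ and an alternative $Q$ have positive densities, and let $\alpha<1/2$.*

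*(a) Suppose $\log(dP/dQ)$ has standard deviation at most $z$ under $Q$, where $z\ge1$. There is an $S$ such that every test of conditional level $\alpha$, even one that knows $S$, has*
$$Q(X\in S,\ \text{accept})\ge\frac{1-2\alpha}{11z}.$$

*(b) Suppose a test has conditional level $\alpha$ for every $S$ and uses at most $N$ reruns, which may be random and adaptive. Then for some $S$,*
$$Q(X\in S,\ \text{accept})\ge\frac{1-2\alpha}{e(N+1)}.$$

For Gaussian white noise whose scale is multiplied by $e^\delta$ on $B_2$, the variance in (a) is $(n+2r)(e^{2\delta}-1)^2/2$. Suppose our classes contain this noise, fix $\alpha$, and let $n^{-1/2}\le|\delta|\le1$. Taking the tuning parameter in Theorem 1 as large as the budget and the condition in (ii) allow gives
$$\inf_{\substack{\text{valid tests using}\\ \text{at most }N\text{ reruns}}}\ \sup_{S}\ \sup_{Q\in\mathcal A(\delta)}Q(X\in S,\ \text{accept})\ \asymp\ \frac1{|\delta|\sqrt n}+\frac1N .$$
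Thus unknown, dependent, non-Gaussian noise costs only a constant factor. So does treating the detector as a black box, once $N$ is of order $|\delta|\sqrt n$.

## 3 Methods

### 3.1 One rerun for the Gaussian model

The idea is clearest in the setting of Carrington and Fearnhead (2024). They rescale the two halves of a window so as to vary the share of the sum of squares in the left half, holding everything else fixed.

Hold the direction of the change fixed as well, and index the rescaled data sets by their naive $p$-value $u$, which is uniform under the null. Let $\mathcal S\subset(0,1]$ be the set of $u$ for which $\tau$ is detected. Rescale the data so that $u$ becomes $u/\alpha$, rerun the detector once, and reject if it still finds $\tau$. If $u>\alpha$, accept.

This test rejects on $\mathcal S\cap\alpha\mathcal S$, whose measure is at most $\alpha$ times that of $\mathcal S$. So it has conditional level $\alpha$ for every detector. If $\mathcal S=(0,s]$, it coincides with the exact conditional test, although it never learns $s$.

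### 3.2 First returns to the selection event

Now let $\{q_\theta:\theta\in\Theta\}$ be any family of positive densities on $\mathbb R^T$, where $\Theta$ may be infinite-dimensional. Let $\Psi$ be a $C^1$ diffeomorphism of $\mathbb R^T$ with Jacobian matrix $J_\Psi$, and put
$$L(q,x)=\frac{q(\Psi x)\,|\det J_\Psi(x)|}{q(x)}.$$
We rerun the algorithm on $\Psi X,\Psi^2X,\dots$ until the first return time
$$\kappa=\min\{k\ge1:\Psi^kX\in S\},$$
giving up after $N$ steps. We then set
$$E^\Psi_\theta=\mathbb I_{\{\kappa\le N\}}\prod_{k=0}^{\kappa-1}L(q_\theta,\Psi^kX).\tag{3}$$

**Lemma 1.** *If $X$ has density $q_\theta$, then $\mathbb E(E_\theta^\Psi\mid X\in S)\le1$ for every $S$ of positive probability.*

**Lemma 2.** *Let $X$ have any law, and let $\Delta$ be the total variation distance between the laws of $X$ and $\Psi X$. For every $S$,*
$$\Pr(X\in S,\ \kappa>N)\le\frac{1+N\Delta}{N+1},\qquad \mathbb E\{\min(\kappa,N)\,\mathbb I_{\{X\in S\}}\}\le1+N\Delta .$$

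Lemma 2 is a form of Kac's lemma for maps that nearly preserve a measure. It shows that a small perturbation soon leads back to $S$, however irregular $S$ is.

Given maps $\Psi_1,\dots,\Psi_D$, let $E_\theta$ be the average of the $E_\theta^{\Psi_j}$. By Lemma 1 and Markov's inequality,
$$p=\min\Big\{1,\ \sup_{\theta\in\Theta_0}1/E_\theta\Big\}\qquad\text{and}\qquad\mathcal C=\{\theta:E_\theta<1/\alpha\}\tag{4}$$
are a valid $p$-value for any null set $\Theta_0$ and a confidence set with conditional coverage at least $1-\alpha$. The same reruns serve every $\theta$. This is why nuisance parameters need not be removed.

### 3.3 Choosing the perturbations

Let $V_1,\dots,V_D$ be $C^1$ vector fields on $\mathbb R^T$ with Lipschitz constant at most 1, such that the negative of each field is also in the list. We use the diffeomorphisms
$$\Psi_j(x)=x+\eta V_j(x),\qquad\eta=\frac1{N\sqrt n}.$$
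To first order, $\log L_j(q,x)$ is $\eta$ times the Stein statistic
$$A_j(q,x)=V_j(x)\cdot\nabla\log q(x)+\operatorname{div}V_j(x).$$
Call $q$ *$K$-regular* if, for all $j$, $x$ and $0<\eta\le1/2$,
$$|\log L_j(q,x)-\eta A_j(q,x)|\le Kn\eta^2,\qquad|A_j(q,\Psi_jx)-A_j(q,x)|\le Kn\eta.\tag{5}$$

**Proposition 1.** *Suppose the true density and all the $q_\theta$ are $K$-regular, and put $K'=D(1+\sqrt{2K})$. For every $S$, outside an event of probability at most $K'/N$, $X\in S$ implies that for all $\theta$ and all $a\in(0,1)$,*
$$\max_jA_j(q_\theta,X)\ge\sqrt n\,\{N\log(D/a)+K\}\quad\Longrightarrow\quad E_\theta\ge1/a .$$
*The expected number of reruns given $X\in S$ is at most $K'/\Pr(X\in S)$.*

The left side of the implication does not involve $S$. So any hypothesis that is strongly contradicted by the naive statistics $A_j$ is, with high probability, also rejected after selection. Nothing here is specific to changepoints.

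For model (2), write $W_t=(x_{t-r},\dots,x_{t+r})$. Take a smooth, compactly supported function $v$ of $w=(w_{-r},\dots,w_r)$, scaled so that $\sum_i\|\partial_iv\|_\infty\le1$. For each block $b$ and each sign, we use the field whose $t$th coordinate is $\pm v(W_t)$ for $t\in I_b$, and zero otherwise. Its Stein statistic is $\pm\sum_{t\in I_b}a_{f_b,v}(W_t)$, where
$$a_{f,v}=v\,s_f+\partial_0v,\qquad s_f(w)=\frac{\partial}{\partial w_0}\sum_{i=0}^r\log f(w_{i-r},\dots,w_i).\tag{6}$$
The factor $q_0$ cancels from (3).

The $p$-value in Theorem 1 is (4), computed from a finite list of functions $v$. Any list gives validity. We prove that one list, depending only on $r,\Gamma,M$, gives the power bound. After the reruns, computing $p$ is a convex optimisation problem in $\log f$, since $E_f$ is a sum of exponentials of affine functionals of $\log f$.

## 4 Extensions

### 4.1 Changes in mean and other nuisance parameters

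We may want to test for a change in variance while allowing other features to change. Let the two transition densities in (2) be $f_{\theta,1}$ and $f_{\theta,2}$, with $\theta$ in a compact set $\Theta\subset\mathbb R^d$. We call this model *smooth* if:

- $\log f_{\theta,b}(w)$ is $C^{r+3}$ in $(\theta,w)$, for $\theta$ in a neighbourhood of $\Theta$;
- each chain has a stationary law, which is weakly continuous in $\theta$;
- the pair $(f_{\theta,1},f_{\theta,2})$ determines $\theta$;
- the scores $\nabla_\theta\log f_{\theta,b}$ have conditional mean zero and finite stationary covariance matrices, whose sum over $b$ is non-singular.

An example is (1) with stationary autoregressive noise, Gaussian or Student innovations, and an unknown mean and variance in each block. The autoregressive coefficients may also differ between blocks. Taking $r=0$ gives smooth models for independent data.

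**Theorem 3.** *For any smooth model there is a finite list of functions $v$ with the following property. Suppose the true law $Q$ has the form (2) with parameter $\theta_0$, and each block is stationary with strong mixing coefficients summing to at most $M$. Then for all $n$, $N\ge2$ and $S$, the set $\mathcal C$ in (4) has conditional coverage at least $1-\alpha$, and*
$$Q\Big(X\in S,\ \sup_{\theta\in\mathcal C}|\theta-\theta_0|>\frac{CN\log(e/\alpha)}{\sqrt n}\Big)\le\frac CN .$$
*The constant $C$ depends only on the model and $M$.*

Even with a known selection event, conditional intervals can have infinite expected length (Kivaranovic and Leeb, 2021). The slow decay in $N$ reflects the same phenomenon.

### 4.2 Detectors with many possible outputs

Theorem 1 applies separately to each location at which a change might be detected. Conditioning on less gives a single bound for all locations near a true change.

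Let $\ell=n+2r$, and round each detected location to the nearest multiple $\tau$ of $\ell$. Use the blocks $(\tau-2\ell,\tau-\ell]$ and $(\tau+\ell,\tau+2\ell]$, and condition only on some detected change being rounded to $\tau$.

Consider a change in variance that satisfies the conditions of Theorem 1(ii) and is at least $3\ell$ from other changes and from the ends of the data. An estimate within $\ell/2$ of it is rounded to one of at most three values of $\tau$. For each of these, the blocks lie on opposite sides of the change. Hence the probability that the change is detected to this accuracy but not confirmed is at most $3C/N$. This holds for every detector and does not depend on $T$.

### 4.3 Attaining the optimal power

The results so far concern rates. We can also attain the exact power envelope, by adding $N$ further reruns.

Let $\theta=(\psi,\lambda)$ index laws $P_\theta$ with densities $q_\theta$, and test $\psi=0$ against $\psi>0$. For example, $\psi$ may be the log ratio of the two variances. Let $\hat\lambda$ be an estimator of $\lambda$ under the null, and let $G$ be a test statistic.

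Divide the space of $\lambda$ into cubes of side $1/(N^2\sqrt n)$. In each cube $c$ that contains a null parameter value, fix one such value $\lambda_c$. Let $c$ be the cube containing $\hat\lambda(X)$. Set $Y_0=X$, draw $Y_1,\dots,Y_N$ independently from $P_{(0,\lambda_c)}(\,\cdot\mid\hat\lambda\in c)$, and rerun the algorithm on each. Define
$$w_j=\mathbb I_{\{Y_j\in S\}}\frac{q_{(0,\lambda)}(Y_j)}{q_{(0,\lambda_c)}(Y_j)},\qquad\rho_\lambda=\frac{\sum_{j=0}^Nw_j\mathbb I_{\{G(Y_j)\ge G(X)\}}}{\sum_{j=0}^Nw_j},$$
and
$$p^*=\sup_\lambda\ \min\Big\{\frac{N\rho_\lambda}{N-1},\ \frac N{E_{(0,\lambda)}}\Big\}.$$

The weighted rank is that of Harrison (2012), and the supremum follows Berger and Boos (1994). Conditioning on an approximate estimator is related to Barber and Janson (2022). These devices give validity, but they leave open whether distant values of $\lambda$ dominate the supremum. The first returns rule those values out.

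Fix an interior point $\theta_0=(0,\lambda_0)$. We assume the following under $P_{\theta_0}$ as $n\to\infty$.

- **(C1)** Uniformly for bounded $u$, $\log(q_{\theta_0+u/\sqrt n}/q_{\theta_0})=u^\top Z-\frac12u^\top\mathcal Iu+o_P(1)$, where $Z\Rightarrow N(0,\mathcal I)$ and $\mathcal I$ is non-singular.
- **(C2)** $U:=\sqrt n(\hat\lambda-\lambda_0)=\mathcal I_{\lambda\lambda}^{-1}Z_\lambda+o_P(1)$ and $G=Z_\psi-\mathcal I_{\psi\lambda}U+o_P(1)$.
- **(C3)** The $q_\theta$ are $K$-regular for a fixed $K$. For some $c_0>0$, $\max_jA_j(q_\theta,X)\ge c_0n|\theta-\theta_0|-O_P(\sqrt n)$ uniformly in $\theta$.

Conditions (C1) and (C2) are the usual expansions of the likelihood, the null maximum likelihood estimator and the score statistic (van der Vaart, 1998). Condition (C3) is established in the proof of Theorem 3. For model (2), $P_\theta$ is the law given the data outside $I_1\cup I_2$. Section G shows that the three conditions survive this conditioning when the transition densities are bounded.

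**Theorem 4.** *The $p$-value $p^*$ is valid for all $n$ and $N\ge2$, and uses at most $(D+1)N$ reruns.*

*Assume (C1)–(C3). Let $S_n$ be selection events such that $P_{\theta_0}(S_n)\to\pi>0$ and the law of $(G,U)$ given $S_n$ converges. Let $\chi_n$ be any tests, which may use complete knowledge of $S_n$, whose conditional rejection probability tends to $\alpha$ under $\theta_0+(0,k)/\sqrt n$ for every $k$. Then for every $\theta_n=\theta_0+(h,k)/\sqrt n$ with $h>0$,*
$$\liminf_{N\to\infty}\ \liminf_{n\to\infty}P_{\theta_n}(p^*\le\alpha\mid S_n)\ \ge\ \limsup_{n\to\infty}\mathbb E_{\theta_n}(\chi_n\mid S_n).$$

Any events with probability bounded away from zero satisfy the assumptions on $S_n$ along a subsequence, so no smoothness or convexity is required. The competing tests include all asymptotically unbiased tests of level $\alpha$. In exponential families they include the optimal tests of Fithian et al. (2014). The order of the limits means that a number of reruns that does not grow with $n$ comes arbitrarily close to the envelope.

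## 5 Discussion

We have shown that finite-sample conditional inference needs neither a sufficient statistic for the nuisance parameters nor a description of the selection event. For changepoints, this allows any detector, serial dependence, an unknown noise distribution and, in parametric models, a changing mean.

The results have limits. They concern continuous data, and we have verified the power conditions only for Markov chains of finite order. The $p$-values can be conservative, and the optimality in Theorem 4 needs a parametric model and a non-vanishing selection probability. The constants and the number of functions $v$ come from compactness arguments and are not explicit. We have not studied the methods by simulation, and choosing $v$ and $N$ well in practice remains open.

---

# Supplementary Material

## A Proofs of Lemmas 1 and 2

**Lemma 1.** Let $S_k=\{x\in S:\kappa(x)=k\}$. The sets $\Psi^kS_k$ lie in $S$, and they are disjoint. Indeed, suppose $\Psi^kx=\Psi^ly$ with $x\in S_k$, $y\in S_l$ and $k<l$. Then $\Psi^{l-k}y=x\in S$, which contradicts $\kappa(y)=l$.

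On $S_k$ the product in (3) equals $q_\theta(\Psi^kx)|\det J_{\Psi^k}(x)|/q_\theta(x)$. Changing variables,
$$\int_SE_\theta^\Psi\,q_\theta=\sum_{k=1}^N\int_{\Psi^kS_k}q_\theta\le\int_Sq_\theta.\qquad\square$$

**Lemma 2.** Let $a_k=\Pr(X,\dots,\Psi^{k-1}X\notin S)$, with $a_0=1$, and let $b_k=\Pr(X\in S,\kappa>k)$. Then $b_0+a_1=1$. For $k\ge1$,
$$b_k+a_{k+1}=\Pr(\Psi X,\dots,\Psi^kX\notin S)\le a_k+\Delta,$$
because the middle event is the one defining $a_k$, with $\Psi X$ in place of $X$. Summing gives $\sum_{k=0}^Nb_k\le1+N\Delta$. The first claim follows since $b_k$ is non-increasing. The expectation in the second claim equals $\sum_{k<N}b_k$. $\square$

## B Proof of Proposition 1

Let $q$ be the true density, and let $L_\pm$ be the ratios $L(q,X)$ for the fields $\pm V_j$. Their Stein statistics sum to zero, so (5) gives $L_+L_-\ge e^{-2K/N^2}$. Hence
$$\mathbb E\sqrt{L_+}+\mathbb E\sqrt{L_-}\ge2e^{-K/(2N^2)}\ge2-K/N^2 .$$
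The function $qL_+$ is the density of $\Psi_j^{-1}X$, and $qL_-$ is likewise a density. So each expectation is a Hellinger affinity and is at most 1. It follows that each is at least $1-K/N^2$.

Two laws with affinity $\beta$ are within $\sqrt{2(1-\beta)}$ in total variation, and this distance is unchanged by a bijection. Therefore $\Delta\le\sqrt{2K}/N$ for each $\Psi_j$. Lemma 2 now gives the bound on the number of reruns. It also shows that, outside an event of probability $K'/N$, $X\in S$ implies that all $D$ return times are at most $N$.

In that case, take $\theta$ and $j$ with $A_j(q_\theta,X)\ge\sqrt n\{N\log(D/a)+K\}$. For $k<N$, (5) gives
$$\log L_j(q_\theta,\Psi_j^kX)\ge\eta A_j(q_\theta,X)-(k+1)Kn\eta^2\ge\eta\{A_j(q_\theta,X)-K\sqrt n\}\ge\log(D/a).$$
The product in (3) has at least one factor, and each factor is at least $D/a>1$. Thus $E_\theta\ge1/a$. $\square$

## C Proof of Theorem 1

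Part (i) follows from Lemma 1. Below, constants may depend on $r,\Gamma,M$ and on the functions $v$, which are fixed in Step 3.

**Step 1: regularity.** Consider the field built from $v$ on block $b$. Its Jacobian has at most $n$ non-zero rows, and its absolute row and column sums are at most 1. So its operator norm is at most 1. Expanding the logarithm of each eigenvalue of $J_\Psi$ gives, for $\eta\le1/2$,
$$|\log\det J_\Psi-\eta\operatorname{div}V|\le n\eta^2.$$

Each coordinate moves by at most $\eta\|v\|_\infty$. A factor $f_b(x_{t-r},\dots,x_t)$ in (2) changes only if one of its arguments, say $x_i$, moves. Then $W_i$ lies in the support of $v$, and $W_i$ contains all the arguments of that factor. So these arguments lie in a fixed compact set, and the Taylor remainder for the logarithm of the factor is $O(\eta^2)$. At most $n+r$ factors change, which proves the first inequality in (5).

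The second inequality holds because the functions $a_{f,v}$ are uniformly Lipschitz. The same argument applies to laws in $\mathcal A(\delta)$ with $|\delta|\le1$, whose transition densities obey the derivative bounds with a larger $\Gamma$. Proposition 1 therefore applies, and gives (iii).

**Step 2: fluctuations.** For a bounded function $g$, put
$$R_b(g)=\sum_{t\in I_b}\{g(W_t)-\mathbb Eg(W_t)\}.$$
The covariance of two variables bounded by 1 is at most four times their strong mixing coefficient. Hence $\mathbb E|R_b(g)|^2\le Cn\|g\|_\infty^2$.

For fixed $v$, the functions $a_{f,v}$ have a common compact support and uniformly bounded derivatives up to order $r+1$. By Plancherel's theorem, $\int|\hat a_{f,v}(\xi)|^2(1+|\xi|^2)^{r+1}d\xi\le C$. Fourier inversion and the Cauchy–Schwarz inequality then give
$$\mathbb E\sup_{f\in\mathcal F}R_b(a_{f,v})^2\le C\int_{\mathbb R^{2r+1}}\frac{\mathbb E|R_b(e^{i\xi\cdot w})|^2}{(1+|\xi|^2)^{r+1}}\,d\xi\le Cn.\tag{7}$$

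**Step 3: finitely many functions suffice.** Let $\Pi$ be the law of $(\epsilon_{-r},\dots,\epsilon_r)$, and let $s_0$ be the function (6) for the transition density of the noise. Integration by parts in $w_0$ gives Stein's identity,
$$\int(vs_0+\partial_0v)\,d\Pi=0\quad\text{for all }v\in C_c^\infty.\tag{8}$$
On each compact set, $\Pi$ has a density bounded below, uniformly over the admissible noise laws. This is because the $r$ preceding values lie in a fixed compact set with probability at least $1/2$, and the transition density at $w$ is at least $e^{-\Gamma(|w|)}$.

Let $\mathcal K$ be the closure of the set of all $(s_f,s_0,\Pi,\mu,\delta)$ with $f\in\mathcal F$, admissible noise, $|\mu|\le M$ and $|\delta|\le1$. We use local $C^1$ convergence for functions and weak convergence for laws. By the Arzelà–Ascoli and Prokhorov theorems, $\mathcal K$ is compact.

At every point $(s,s_0,\Pi,\mu,\delta)$ of $\mathcal K$, identity (8) holds and $\Pi$ has full support. Also $s_0\not\equiv0$, since otherwise (8) would make the probability measure $\Pi$ invariant under translations of $w_0$. Define
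$$m_v(\delta)=\int(vs+\partial_0v)(\mu+e^\delta w)\,\Pi(dw),\qquad F_v=|m_v(0)|+\Big|\frac{m_v(\delta)-m_v(0)}{\delta}\Big|,$$
where the quotient is read as $m_v'(0)$ when $\delta=0$. The quotient equals $\int_0^1m_v'(u\delta)\,du$, so $F_v$ is continuous on $\mathcal K$.

We claim that at each point of $\mathcal K$ some $F_v$ is positive. Translating $v$ and $s$, we may take $\mu=0$. Put $s_\delta(w)=e^{-\delta}s_0(e^{-\delta}w)$. Applying (8) to $v(e^\delta\,\cdot)$ gives
$$m_v(\delta)=\int\{v\,(s-s_\delta)\}(e^\delta w)\,\Pi(dw).$$
Suppose that $F_v=0$ for every $v$. Then $m_v(0)=0$ for every $v$, so $s=s_0$. There are two cases.

- If $\delta\ne0$, then $m_v(\delta)=0$ for every $v$, so $s_0=s_\delta$. Iterating gives $s_0(w)=e^{-k|\delta|}s_0(e^{-k|\delta|}w)$ for all $k\ge1$. Letting $k\to\infty$ gives $s_0\equiv0$.
- If $\delta=0$, then $m_v'(0)=\int v\,(s_0+w\cdot\nabla s_0)\,d\Pi=0$ for every $v$. So $u\,s_0(uw)$ is constant in $u>0$. Letting $u\to0$ gives $s_0\equiv0$.

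Both cases are impossible, which proves the claim. By compactness there are finitely many $v$, which we rescale as in Section 3.3, and a constant $c>0$ such that $\max_vF_v\ge3c$ on $\mathcal K$. Since $|\delta|\le1$, it follows that
$$\max_v\ \max\{|m_v(0)|,|m_v(\delta)|\}\ge c|\delta|.\tag{9}$$

**Step 4: conclusion.** For the null density with $f_1=f_2=f$, the Stein statistics have means $\pm nm_v(0)$ and $\pm nm_v(\delta)$ under $Q$. By (7), outside an event of probability $C/N^2$, they are all within $N\sqrt n$ of their means, simultaneously for all $f\in\mathcal F$. By (9), the largest is then at least $cn|\delta|-N\sqrt n$.

If $|\delta|\sqrt n\ge CN\log(e/\alpha)$ with $C$ large enough, this exceeds $\sqrt n\{N\log(D/\alpha)+K\}$. Proposition 1 with $a=\alpha$ gives (ii). $\square$

## D Proof of Theorem 2

Partition the sample space into the cells $S_i=\{2^i\le dP/dQ<2^{i+1}\}$, $i\in\mathbb Z$, ignoring those of probability zero. On each cell, $Q(\,\cdot\mid S_i)\le2P(\,\cdot\mid S_i)$. So when the selection event is $S_i$, any test of conditional level $\alpha$ has
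$$Q(X\in S_i,\ \text{accept})\ge(1-2\alpha)Q(S_i).\tag{10}$$

(a) By Chebyshev's inequality, $\log(dP/dQ)$ lies in an interval of length $4z$ with $Q$-probability at least $3/4$. This interval meets at most $4z/\log2+2\le8z$ cells. One of them has probability at least $1/(11z)$, and (10) applies.

(b) Form $S$ by including each cell independently with probability $\pi=1/(N+1)$. Fix the data $x\in S_i$ and the random numbers used by the test. When the selection event is $S_i$, the test queries at most $N$ other cells.

With probability at least $\pi(1-\pi)^N\ge1/\{e(N+1)\}$, the set $S$ contains $S_i$ and none of these other cells. The test then receives the same answers under $S$ as under $S_i$, and makes the same decision. Averaging, and summing (10) over $i$, shows that the mean of $Q(X\in S,\text{accept})$ over $S$ is at least $(1-2\alpha)/\{e(N+1)\}$. Some $S$ therefore satisfies the bound. $\square$

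## E Proof of Theorem 3

Coverage follows from Lemma 1. Since $\Theta$ is compact, all the $f_{\theta,b}$ lie in $\mathcal F$ for some $\Gamma$. So Steps 1 and 2 of Section C apply.

Let $\Pi_{\theta_0,b}$ be the stationary law of $W_t$ in block $b$, which has full support. By (8), the Stein statistics for $\theta$ have means $\pm n\int v\,(s_{f_{\theta,b}}-s_{f_{\theta_0,b}})\,d\Pi_{\theta_0,b}$. We show that finitely many $v$ give
$$\max_{v,b}\Big|\int v\,(s_{f_{\theta,b}}-s_{f_{\theta_0,b}})\,d\Pi_{\theta_0,b}\Big|\ge c_0|\theta-\theta_0|\quad\text{for all }\theta,\theta_0\in\Theta.\tag{11}$$
The theorem then follows as in Step 4. Together, (7) and (11) also give (C3).

Take the compact closure of the set of triples $(\theta_0,\theta,e)$ with $\theta\neq\theta_0$ and $e=(\theta-\theta_0)/|\theta-\theta_0|$. Put
$$g_b=\frac{\log f_{\theta,b}-\log f_{\theta_0,b}}{|\theta-\theta_0|},$$
and extend this by $g_b=e^\top\nabla_\theta\log f_{\theta_0,b}$ when $\theta=\theta_0$. Write $s[g]$ for the function $s_f$ in (6) with $g$ in place of $\log f$.

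Each integral $\int v\,s[g_b]\,d\Pi_{\theta_0,b}$ is continuous in the triple. By compactness, (11) follows if $s[g_1]$ and $s[g_2]$ never both vanish identically.

Suppose $s[g_b]\equiv0$. Then $G_k=\sum_{t=r+1}^kg_b(x_{t-r},\dots,x_t)$ does not depend on $x_{r+1},\dots,x_{k-r}$. Setting these to zero shows that, for $k>3r$, $G_k-kg_b(0)$ is a fixed function of the first $r$ and last $r$ coordinates. It is therefore tight under any stationary law. Our chains are ergodic, since their transition densities are positive. By the ergodic theorem, whenever $g_b$ has a mean under one of them, possibly infinite, that mean equals $g_b(0)$.

If $\theta\ne\theta_0$, Jensen's inequality shows that $g_b$ has mean at most zero under $\theta_0$ and at least zero under $\theta$. Both means are then zero, and equality in Jensen's inequality gives $f_{\theta,b}=f_{\theta_0,b}$. By identifiability, this cannot hold for both blocks.

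If $\theta=\theta_0$, then $G_k$ is a sum of stationary, ergodic, square-integrable martingale differences. So $g_b(0)=0$ and $G_k$ is tight. The martingale central limit theorem then forces $g_b$ to have variance zero. This cannot hold for both blocks, because the total information is non-singular. $\square$

## F Proof of Theorem 4

**Validity.** Let $(0,\lambda)$ be the true parameter, and condition on $X\in S$ and $\hat\lambda(X)\in c$. The density of $X$ relative to the law of $Y_1$ is proportional to $w_0$. So, given the unordered collection $\{Y_0,\dots,Y_N\}$, the observed data set is drawn from it with probabilities proportional to the weights. Hence $\Pr(\rho_\lambda\le a\mid X\in S)\le a$ for all $a$. With Lemma 1,
$$\Pr(p^*\le\alpha\mid X\in S)\le\frac{(N-1)\alpha}N+\frac\alpha N=\alpha .$$

**The limiting problem.** Under $P_{\theta_0}$, the pair $(G,U)$ has a non-degenerate normal limit. Its limit given $S_n$ is bounded by $1/\pi$ times that normal law, so it has a density $m(g,y)$. By (C1), (C2) and Le Cam's third lemma, its limit given $S_n$ under $\theta_n$ has density
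$$m_{h,k}(g,y)\propto\exp\{hg+(\mathcal I_{\lambda\psi}h+\mathcal I_{\lambda\lambda}k)^\top y\}\,m(g,y).$$
Define
$$F(g,y)=\frac{\int_g^\infty m(g',y)\,dg'}{\int m(g',y)\,dg'},\qquad\beta=\int_{\{F\le\alpha\}}m_{h,k}.$$
Under $m$, the variable $F$ is uniform given $y$. In particular, $\{F=\alpha\}$ is a null set for $m_{h,k}$.

**Upper bound for $\chi_n$.** Any subsequence has a further subsequence along which $(\chi_n,G,U)$ converges in law under $P_{\theta_0}(\,\cdot\mid S_n)$. Let $\chi(g,y)$ be the conditional mean of the first coordinate of the limit, given the other two. By the third lemma, the power converges to $\int\chi\,m_{h,k}$.

This integral equals $\alpha$ for $h=0$ and all $k$. By uniqueness of Laplace transforms, $\chi$ has conditional mean $\alpha$ given $y$ under $m$. Given $y$, the density $m_{h,k}$ is the tilt of $m$ by $e^{hg}$. The Neyman–Pearson lemma, applied for each $y$, gives $\int\chi\,m_{h,k}\le\beta$.

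**Lower bound for $p^*$.** Call an event *negligible* if its probability tends to zero when we take $\limsup_n$ and then let $N\to\infty$. By contiguity, events that are negligible under $\theta_0$ are negligible under $\theta_n$.

Put $R=N^{3/2}$. Apply Proposition 1 with $a=\alpha/N$, together with (C3). Outside a negligible event, $X\in S_n$ implies
$$N/E_{(0,\lambda)}\le\alpha\quad\text{whenever }\sqrt n|\lambda-\lambda_0|>R.\tag{12}$$

The event $|U|>R$ is also negligible. For fixed $N$, only boundedly many cubes are compatible with $|U|\le R$. Each has probability bounded away from zero under $P_{\theta_0}$, and hence under the mutually contiguous $P_{(0,\lambda_c)}$. So for each such cube the law of $Y_j$ is contiguous to $P_{\theta_0}$, and the expansions in (C1) and (C2) hold for $Y_j$.

For selected $Y_j$, uniformly over $\sqrt n|\lambda-\lambda_0|\le R$, we obtain
$$\log(w_j/w_0)=\sqrt n(\lambda-\lambda_c)^\top\mathcal I_{\lambda\lambda}\{U(Y_j)-U(X)\}+o_P(1)=O(R/N^2)+o_P(1).$$
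Let $\rho=\rho_{\lambda_c}$ be the unweighted rank. Then, uniformly over these $\lambda$,
$$\rho_\lambda\le\{1+O(N^{-1/2})+o_P(1)\}\,\rho.\tag{13}$$

It remains to find the limit of $\rho$. For each $N$, take a subsequence attaining the inner limit inferior in the theorem. Pass to a further subsequence along which the cubes converge on the scale of $U$, as do the points $k_c=\sqrt n(\lambda_c-\lambda_0)$. Let $\gamma$ be the limiting density of $U$ under $P_{\theta_0}$. By the third lemma, the measure $\Pr\{Y_1\in S_n,\ G(Y_1)\in dg\}$ for cube $c$ converges to the measure with density
$$\nu_c(g)=\frac{\pi\int_c\exp(k_c^\top\mathcal I_{\lambda\lambda}y')\,m(g,y')\,dy'}{\int_c\exp(k_c^\top\mathcal I_{\lambda\lambda}y')\,\gamma(y')\,dy'}.$$
All these limits have densities, so ties vanish. Thus $(G,U,\rho)$ converges jointly, with $\rho$ replaced by the rank computed from $N$ independent draws from the limiting law.

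Now let $N\to\infty$. The cube containing $y$ shrinks to $y$, and the exponential factor becomes constant on it. Apply the Lebesgue differentiation theorem to the $L^1(\mathbb R)$-valued function $y\mapsto m(\cdot,y)$. For almost every $y$, and whatever the position of the cube around $y$,
$$\nu_c\to\pi\,m(\cdot,y)/\gamma(y)\quad\text{in }L^1 .$$
This limit has positive mass for $m$-almost every $(g,y)$. By Chebyshev's inequality, applied to the numerator and denominator of the rank, the rank converges in probability to $F(g,y)$.

The law of the $Y_j$ given $X$ does not depend on the true parameter. Hence the same argument applies under $\theta_n$, with $(g,y)$ drawn from $m_{h,k}$. Combining this with (12) and (13), the left side of the inequality in the theorem is at least $\int_{\{F<\alpha\}}m_{h,k}=\beta$. $\square$

## G Details for Section 4.3

Take a smooth model with uniformly bounded transition densities and summable mixing coefficients at $\theta_0$. Suppose (C1) and (C2) hold for two independent stationary chains on $I_1$ and $I_2$, with likelihood conditional on their first $r$ values and with $Z$ the normalised sum of scores. We show that (C1)–(C3) hold for the law $P_\theta$ of the data on $I_1\cup I_2$, given any fixed values at the edges of the blocks. The remaining data do not affect this law.

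Let $P^\circ_\theta$ be the law of the two chains started from the left edges. At $\theta_0$ it has a density $\xi$ relative to the stationary law, where $\xi$ is a fixed function of the first $r$ values of each chain.

The law $P_\theta$ has density $\zeta_\theta/\mathbb E^\circ_\theta\zeta_\theta$ relative to $P_\theta^\circ$, where $\zeta_\theta$ is the product of the factors involving the right edges. This is a bounded positive function of the last $r$ values of each chain, and it is continuous in $\theta$.

Deleting $\sqrt n$ terms from each end of the score sums changes $Z$ by $o_P(1)$. By mixing, $\xi$, $Z$ and $\zeta_{\theta_0}$ are therefore asymptotically independent under the stationary law. It follows that $\mathbb E^\circ_{\theta_0}\zeta_{\theta_0}\to\mathbb E\zeta_{\theta_0}>0$. It also follows that $P^\circ_{\theta_0}$ and $P_{\theta_0}$ are contiguous to the stationary law, and that $Z$ has the same normal limit under both.

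All the $o_P$ and $O_P$ statements therefore carry over. The edges add only $O(1)$ to each Stein statistic, which gives (C2) and (C3). They add $o_P(1)$ to each local log-likelihood ratio.

For (C1) it remains to control the normalising constant. Let $\theta_n=\theta_0+u_n/\sqrt n$ with $u_n$ convergent. The ratio $dP^\circ_{\theta_n}/dP^\circ_{\theta_0}$ has mean one and converges in law to a variable of mean one, so it is uniformly integrable. Since $\zeta_{\theta_n}$ is bounded and asymptotically independent of this ratio, $\mathbb E^\circ_{\theta_n}\zeta_{\theta_n}\to\mathbb E\zeta_{\theta_0}$ as well. The ratio of the normalising constants thus tends to one, and (C1) holds. $\square$
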